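\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Short Proof of the Anderson--like Transition for Random Sparse
Models in $d\geq 2$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marchetti and Wreszinski proved that a Kronecker sum of random sparse Jacobi
matrices has absolutely continuous spectrum in the middle of the band and
dense point spectrum near its ends. We give a short proof which uses no
earlier result on the model. One moment estimate replaces subordinacy theory,
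spectral averaging and the computation of Hausdorff dimensions. The argument
works for every boundary condition, and it shows that singular continuous
spectrum is also present, which had been left open.
\end{abstract}

\section{Introduction and Summary}\label{IS}

Anderson \cite{An} predicted that a disordered lattice can carry extended
states at some energies and localized states at others. In spectral terms,
absolutely continuous (a.c.) spectrum should give way to pure point (p.p.)
spectrum towards the ends of the band. This paper concerns a model for which
Marchetti and Wreszinski \cite{MW} established both spectral types. It is
built from one--dimensional operators with widely separated bumps, a class
known since Pearson \cite{Pe} as a source of singular continuous (s.c.)
spectrum.

Fix $p\in(0,1)$ and an integer $\beta\geq2$. Let $a_1=\beta-1$ and
$a_j=a_{j-1}+\beta^j$ for $j\geq2$. The $j$th bump is located at
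$b_j=a_j+\omega_j$, where the $\omega_j$ are independent and $\omega_j$ is
uniform on $\{-j,\dots,j\}$. We write $\nu$ for the law of
$\omega=(\omega_j)_{j\geq1}$ and $\E$ for the expectation. Put $p_m=p$ if $m$
is one of $b_1<b_2<\cdots$, and $p_m=1$ for all other $m\geq-1$. The operator
$J=J^\omega_\phi$ acts on $l^2(\{0,1,\dots\})$ by
\begin{equation}\label{J}
(Ju)_m=p_{m-1}u_{m-1}+p_mu_{m+1},\qquad u_{-1}=u_0\tan\phi .
\end{equation}
The boundary phase $\phi\in[0,\pi)\setminus\{\pi/2\}$ is arbitrary and fixed
(for $\phi=\pi/2$ see Remark \ref{phase}). Set
\begin{equation}\label{r}
v=\frac{1-p^2}{p},\qquad r(\lambda)=1+\frac{v^2}{4-\lambda^2},\qquad
|\lambda|<2 .
\end{equation}

The spectrum of $J$ was determined by Carvalho, Marchetti and Wreszinski
\cite{CMW1,CMW2}, after Zlato\v{s} \cite{Zl} had treated diagonal bumps. For
almost every $\omega$ and $\phi$ it is p.p. where $r>\beta$, and it is s.c.,
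with local Hausdorff dimension $1-\log r/\log\beta$, where $r<\beta$. The main
result of \cite{MW} (Theorem 2.6 there) concerns the Kronecker sum
\begin{equation}\label{J2}
J^{(2)}_\theta=J^{\omega^1}_\phi\otimes\mathrm{Id}
+\theta\,\mathrm{Id}\otimes J^{\omega^2}_\phi,\qquad\theta\in[0,1],
\end{equation}
of two independent copies. It says that, if $r(0)<\sqrt\beta$, then typically
the a.c. spectrum of $J^{(2)}_\theta$ covers an interval around $0$ and the
p.p. spectrum covers an interval at each end of the band.

The only earlier proof we know is that of \cite{MW}, reviewed in \cite{W}.
Most of its work lies in the one--dimensional results just quoted. These rest
on the almost sure equidistribution of Pr\"ufer angles, a construction of
decaying solutions \cite{LS}, subordinacy theory \cite{GP} with its
power--law refinement \cite{JL}, and averaging over $\phi$. The dimension is
then converted into H\"older continuity by a theorem of Last \cite{L}, into
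Fourier decay by a theorem of Strichartz \cite{Str}, and finally into absolute
continuity.

We use none of these results. Instead of studying all solutions at a fixed
energy, we study the one solution that satisfies the boundary condition, at an
energy drawn from the spectral measure $\mu$. Let $Q_n$ be its squared
amplitude after the $n$th bump. A moment estimate (Proposition \ref{moment})
shows that $Q_n$ decays roughly like $r^{-n}$. The next free stretch has about
$\beta^n$ sites, so the solution is square summable if $r>\beta$. On the other
hand, orthogonality gives $\int_IQ_n\,d\mu\leq C\beta^{-n}$ for intervals $I$
of length $\beta^{-n}$. If $r<\sqrt\beta$, this is a H\"older bound with
exponent above $1/2$, which suffices for absolute continuity of the sum.

Several ingredients are borrowed. The product formula for the amplitudes is
standard for sparse models \cite{Pe,KLS}, and averaging the phase over the
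last variable $\omega_j$ comes from \cite{Zl,CMW1}. Sampling a point from a
random measure goes back to Kahane and Peyri\`ere \cite{KP}. The closest use of
that idea is by Alberts and Normand \cite{AN}, who combine it with the
Bernstein--Szeg\H{o} approximation and the inequalities of \cite{JL} for
rotation invariant Verblunsky coefficients. In their setting the approximating
densities form a martingale. Here they do not, and the new step is to stop the
approximation after $Ln$ bumps, with $L$ constant, before the errors
accumulate. Finally, Proposition \ref{proj} is a case of the projection theorem
of Marstrand and Kaufman \cite{Mar,Kau}; we include its short proof, following
\cite[Chap.~9]{Mat}. Related methods were applied to another separable operator
in \cite{DGS}.

Section \ref{MR} contains the proof, ending with the main result (Theorem
\ref{main}), and Section \ref{COP} lists open problems. Appendix \ref{BS}
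derives the classical Bernstein--Szeg\H{o} formula. Beyond basic analysis and
the spectral theorem, we quote three textbook facts, each stated where it is
used: the inequalities of Jackson and Markov, and the differentiation theorem
for singular measures.

\section{Main Result}\label{MR}

Let $\mu=\mu^\omega$ be the spectral measure of $J$ and $\delta_0$. Each of its
moments depends on finitely many $\omega_j$, so it is measurable in $\omega$.
Let $u_m(\lambda)$ be the solution of $Ju=\lambda u$ with $u_0=1$. It is a
polynomial of degree $m$, and $u_m(J)\delta_0=\delta_m$. Hence $\delta_0$ is
cyclic and the $u_m$, $m\geq0$, are orthonormal in $L^2(\mu)$.

With $b_0=-1$, the bumps divide the half--line into the stretches
$G_n=\{b_n+1,\dots,b_{n+1}\}$, and $\beta^n\leq\#G_n\leq2\beta^{n+1}$ for
$n\geq3$. Plane waves restricted to $G_n$ are approximate eigenvectors, so
\begin{equation}\label{supp}
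[-2,2]\subset\operatorname{supp}\mu .
\end{equation}

For $\lambda=2\cos k$ with $0<k<\pi$, define
$z_m=u_m-e^{-ik}p_{m-1}u_{m-1}$. The eigenvalue equation becomes
\begin{equation}\label{z}
e^{ik}z_m=p_mu_{m+1}-e^{-ik}u_m .
\end{equation}
Thus $|u_m|\sin k\leq|z_m|$, and $z_{m+1}=e^{ik}z_m$ whenever $p_m=1$.

\begin{definition}
$Q_n(\lambda)$ is the common value of $|z_m|^2$ for $m\in G_n$.
\end{definition}

Since $|z_m|^2=u_m^2-\lambda p_{m-1}u_mu_{m-1}+p_{m-1}^2u_{m-1}^2$, the
function $Q_n$ is a polynomial of degree $O(\beta^n)$. Also
$Q_0=|1-e^{-ik}\tan\phi|^2>0$.

At the bump $m=b_n$, (\ref{z}) gives $z_{m+1}=Tw$, where $w=e^{ik}z_m$ and $T$
is the real--linear map of $\mathbb{C}$ with $T1=1/p$ and
$Te^{-ik}=pe^{-ik}$. Write $Tw=Aw+B\bar w$. Then $B(1-e^{2ik})=v$ and
$|A|^2-|B|^2=\det T=1$, so $|B|^2=r-1$ and $|A|^2=r$. As
$w=e^{ik(b_n-b_{n-1})}z_{b_{n-1}+1}$, we obtain
\begin{equation}\label{step}
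\frac{Q_n}{Q_{n-1}}=g_\lambda(\xi_n+2k\omega_n),\qquad
g_\lambda(t)=\bigl|\sqrt r+\sqrt{r-1}\,e^{it}\bigr|^2>0,
\end{equation}
where $\xi_n$ depends only on $\lambda$ and $\omega_1,\dots,\omega_{n-1}$.

The function $1/g_\lambda$ is the Poisson kernel of the unit disc at
$\zeta=-\sqrt{1-1/r}$. At that point the harmonic function
$\log|\sqrt r+\sqrt{r-1}\,\zeta|^2$ equals $-\log r$. Therefore
\begin{equation}\label{M}
M_\lambda(s):=\int_0^{2\pi}g_\lambda(t)^{s-1}\frac{dt}{2\pi}
\quad\text{satisfies}\quad M_\lambda(0)=1,\quad M_\lambda'(0)=-\log r(\lambda).
\end{equation}

The first proposition holds for every $\omega$. Constants $C$ in it, and in
the next one, do not depend on $\omega$, $n$ or $N$.

\begin{proposition}\label{det}
Let $n,N\geq3$ and let $K\subset(-2,2)$ be a compact interval.
\begin{enumerate}
\item[a.] If $I\subset K$ is an interval with $|I|\leq\beta^{-n}$, then
$\int_IQ_n\,d\mu\leq C_K\beta^{-n}$.
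\item[b.] If $F\geq0$ is a $C^1$ function on $\R$ supported in $K$, then
\[
\int F\,d\mu\leq\int_K\frac{F}{Q_N}\,d\lambda+C\beta^{-N}\|F'\|_\infty .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
a. Let $\ell=\beta^n$, fix $k_1$, and put
$\psi=\sum_{m=b_n+1}^{b_n+\ell}e^{-ik_1m}z_m$. By the definition of $z_m$ and
the orthonormality of the $u_m$, the norm of $\psi$ in $L^2((-2,2),\mu)$ is at
most $2\sqrt\ell$. For $|k-k_1|\leq1/\ell$ we have
\[
|\psi|^2=Q_n\Bigl|\sum_{m=0}^{\ell-1}e^{i(k-k_1)m}\Bigr|^2\geq\frac{\ell^2}{4}Q_n .
\]
So the integral of $Q_n\,d\mu$ over these energies is at most $16/\ell$. A
bounded number of such sets covers $I$, because $k$ is a Lipschitz function of
$\lambda\in K$.

b. Let $\mu_N$ be the spectral measure obtained when only the first $N$ bumps
are kept. The Bernstein--Szeg\H{o} formula (Appendix \ref{BS}) reads
\begin{equation}\label{density}
d\mu_N=\frac{\sin k}{\pi Q_N}\,d\lambda\qquad\text{on }(-2,2).
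\end{equation}
Both $\mu$ and $\mu_N$ are probability measures on $[-R,R]$, where
$R=2+|\tan\phi|$. Their moments agree up to order $\beta^N$, since
$b_{N+1}\geq\beta^N$. By Jackson's inequality \cite{Ch}, some polynomial of
degree at most $\beta^N$ is within $CR\beta^{-N}\|F'\|_\infty$ of $F$ on
$[-R,R]$. Hence $|\int F\,d\mu-\int F\,d\mu_N|\leq C\beta^{-N}\|F'\|_\infty$.
\end{proof}

Randomness enters only through the following estimate.

\begin{proposition}\label{moment}
Let $\lambda_0\in(-2,2)\setminus2\cos\pi\mathbb{Q}$ and $q>0$, with
$q\neq r(\lambda_0)$. There are an open interval $U\ni\lambda_0$, with closure
in $(-2,2)$, and a number $s\in(-1,1)$ of the same sign as $r(\lambda_0)-q$,
such that
\[
\E\int_U\sum_{n\geq1}(q^nQ_n)^s\,d\mu<\infty .
\]
\end{proposition}

\begin{proof}
Write $M=M_{\lambda_0}$. By (\ref{M}), a small $s$ of the stated sign gives
$\gamma:=q^sM(s)<1$. Put $F_n=(q^nQ_n)^s$, and fix a compact interval
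$K\subset(-2,2)$ with $\lambda_0$ in its interior. By (\ref{step}),
$|\log Q_n|\leq Cn$ on $K$. Markov's inequality \cite{Ch} states that
$\max_K|P'|\leq2|K|^{-1}(\deg P)^2\max_K|P|$ for every polynomial $P$, so
$Q_n'$ also grows at most exponentially in $n$. Thus there is an integer
$L\geq2$ such that
\begin{equation}\label{lip}
|F_n|+|F_n'|\leq\beta^{(L-1)n}\qquad\text{on $K$, for all $n\geq1$ and all $\omega$.}
\end{equation}
Choose $\eta>1$ with $\gamma\eta^L<1$.

For continuous $2\pi$--periodic $h$ we have, uniformly in $\xi$,
\[
\frac1{2j+1}\sum_{l=-j}^{j}h(\xi+2kl)\longrightarrow\int_0^{2\pi}h\,\frac{dt}{2\pi}
\qquad\text{as }(j,\lambda)\to(\infty,\lambda_0).
\]
Indeed, for $h=e^{imt}$ with $m\neq0$ the left side has modulus at most
$1/((2j+1)|\sin mk|)$, and $\sin mk\neq0$ at $\lambda_0$; the general case
follows by uniform approximation. Moreover
$g_\lambda^{\tau-1}\to g_{\lambda_0}^{\tau-1}$ uniformly as
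$\lambda\to\lambda_0$, for each $\tau$. By (\ref{step}), there are therefore
$j_0$ and an open interval $U'$, with $\lambda_0\in U'\subset K$, such that
\begin{equation}\label{cond}
\E\bigl[(Q_j/Q_{j-1})^{\tau-1}\,\big|\,\omega_1,\dots,\omega_{j-1}\bigr]
\leq\eta M(\tau)
\end{equation}
for $\lambda\in U'$, $j\geq j_0$ and $\tau\in\{0,s\}$. Now write
\[
\frac{F_n}{Q_{Ln}}=q^{sn}Q_0^{s-1}
\prod_{j=1}^{n}\Bigl(\frac{Q_j}{Q_{j-1}}\Bigr)^{s-1}
\prod_{j=n+1}^{Ln}\Bigl(\frac{Q_j}{Q_{j-1}}\Bigr)^{-1}
\]
and apply (\ref{cond}) for $j=Ln,Ln-1,\dots,j_0$ in turn. The factors with
$j<j_0$ are bounded, so $\E[F_n/Q_{Ln}]\leq C(\gamma\eta^L)^n$ uniformly on
$U'$.

Take a $C^1$ function $\chi\geq0$, supported in $U'$ and equal to $1$ on an
open interval $U\ni\lambda_0$. Proposition \ref{det}b with $F=\chi F_n$ and
$N=Ln$, together with (\ref{lip}), gives
\[
\E\int_UF_n\,d\mu\leq C(\gamma\eta^L)^n+C\beta^{-n},
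\]
which is summable.
\end{proof}

From now on we assume $r(0)<\sqrt\beta$, that is,
\begin{equation}\label{vv}
v^2<4(\sqrt\beta-1).
\end{equation}
This is equivalent to the hypothesis of \cite{MW}, namely
$v^2<a(\sqrt\beta-1)<4(\beta-1)$ for some $a<4$. The solutions of $r=\beta$
and of $r=\sqrt\beta$ are, respectively,
\begin{equation}\label{edges}
\lambda^\pm=\pm\sqrt{4-\frac{v^2}{\beta-1}},\qquad
\tilde\lambda^\pm=\pm\sqrt{4-\frac{v^2}{\sqrt\beta-1}},
\end{equation}
and $0<\tilde\lambda^+<\lambda^+<2$. As in \cite{L}, a finite measure $\rho$ is
called U$\alpha$H if $\rho(I)\leq C|I|^\alpha$ for all intervals $I$.

\begin{corollary}\label{oned}
There are nonrandom open dense subsets $W$ of $\{\lambda^+<|\lambda|<2\}$ and
$V$ of $(\tilde\lambda^-,\tilde\lambda^+)$ such that, almost surely,
\begin{enumerate}
\item[a.] $\mu$--almost every point of $W$ is an eigenvalue of $J$;
\item[b.] $\mu|_V$ is a countable sum of measures, each U$\alpha$H for some
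$\alpha>1/2$;
\item[c.] $\mu|_V$ is singular.
\end{enumerate}
\end{corollary}

\begin{proof}
It suffices to prove the assertions on a nonrandom neighborhood $U$ of each
$\lambda_0\notin2\cos\pi\mathbb{Q}$ in the region concerned. The union of these
neighborhoods is dense in that region, and countably many of them cover this
union. In each case we apply Proposition \ref{moment}.

a. Take $q=\beta<r(\lambda_0)$. Then $0<s<1$, so $\sum_n\beta^nQ_n<\infty$ for
$\mu$--a.e. $\lambda\in U$. At such energies
$\sum_mu_m^2\leq(\sin k)^{-2}\sum_n\#G_n\,Q_n<\infty$.

b. Take $r(\lambda_0)<q<\sqrt\beta$. Then $s<0$, so $q^nQ_n\to\infty$ for
$\mu$--a.e. $\lambda\in U$. Hence $\mu|_U$ is carried by the union of the sets
\[
S_l=\{\lambda\in U:\ q^nQ_n(\lambda)\geq1/l\text{ for all }n\},\qquad l=1,2,\dots
\]
If $|I|\leq\beta^{-n}$ and $n\geq3$, Proposition \ref{det}a gives
\[
\mu(S_l\cap I)\leq lq^n\int_{I\cap U}Q_n\,d\mu\leq Cl\beta^{-\alpha n},
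\qquad\alpha=1-\frac{\log q}{\log\beta}>\frac12 .
\]
So $\mu$ is U$\alpha$H on $S_l$. This remains true when the countably many
sets so obtained are shrunk to make them disjoint.

c. Take $q=1$, and shrink the neighborhood in b if necessary. Then $s>0$, so
$Q_n\to0$ for $\mu$--a.e. $\lambda\in U$. But
$\int_{-2}^2Q_n^{-1}\sin k\,d\lambda\leq\pi$ by (\ref{density}), so the set
where $Q_n\to0$ has Lebesgue measure zero by Fatou's lemma.
\end{proof}

To pass to two dimensions, put $P_\theta x=x_1+\theta x_2$ for $x\in\R^2$.

\begin{proposition}\label{proj}
Let $\rho_i$ be U$\alpha_i$H for $i=1,2$, with $\alpha_1+\alpha_2>1$. Then the
image $\rho^\theta$ of $\rho=\rho_1\times\rho_2$ under $P_\theta$ is a.c. for
almost every $\theta\in[0,1]$.
\end{proposition}

\begin{proof}
Let $|x|$ be the maximum norm. A square of side $h$ has $\rho$--measure at most
$Ch^{\alpha_1+\alpha_2}$, so summing over dyadic scales gives
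$\iint|x-y|^{-1}d\rho(x)\,d\rho(y)<\infty$.

The set $\{\theta\in[0,1]:|P_\theta x|\leq\delta\}$ has length at most
$4\delta/|x|$. This is clear if $|x_2|\geq|x|/2$. Otherwise
$|P_\theta x|\geq|x|/2$, and the set is empty unless $2\delta/|x|\geq1$. By
Fatou's lemma and Fubini's theorem,
\[
\int_0^1\!\!\int\liminf_{n\to\infty}\,
n\,\rho^\theta\bigl([t-\tfrac1n,t+\tfrac1n]\bigr)\,d\rho^\theta(t)\,d\theta
\leq4\iint\frac{d\rho(x)\,d\rho(y)}{|x-y|}<\infty .
\]
For a.e. $\theta$ the lower limit is thus finite $\rho^\theta$--a.e. A singular
measure has infinite symmetric derivative almost everywhere with respect to
itself \cite[Theorem 7.15]{Ru}, so $\rho^\theta$ has no singular part.
\end{proof}

We come to the theorem of Marchetti and Wreszinski. Here
$\sigma_{\mathrm{pp}}$ is the closure of the set of eigenvalues.

\begin{theorem}\label{main}
Assume (\ref{vv}), fix $\phi$, and let $\lambda^\pm$, $\tilde\lambda^\pm$ be
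given by (\ref{edges}). For $\nu\times\nu\times\mathrm{Lebesgue}$ almost every
$(\omega^1,\omega^2,\theta)$:
\begin{enumerate}
\item[a.] $\bigl(\tilde\lambda^-(1+\theta),\tilde\lambda^+(1+\theta)\bigr)
\subset\sigma_{\mathrm{ac}}(J^{(2)}_\theta)$;
\item[b.] $\bigl[-2(1+\theta),\lambda^-(1+\theta)\bigr)\cup
\bigl(\lambda^+(1+\theta),2(1+\theta)\bigr]
\subset\sigma_{\mathrm{pp}}(J^{(2)}_\theta)$;
\item[c.] $\sigma_{\mathrm{sc}}(J^{(2)}_\theta)\cap
\bigl(\lambda^-(1+\theta),\lambda^+(1+\theta)\bigr)\neq\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\omega^1,\omega^2$ satisfy the conclusions of Corollary \ref{oned}, and
write $\mu^i=\mu^{\omega^i}$. By cyclicity, $J^{(2)}_\theta$ is unitarily
equivalent to multiplication by $x_1+\theta x_2$ on $L^2(\mu^1\times\mu^2)$.

a. The spectral measure of the indicator function of $V\times V$ is the image
of $\mu^1|_V\times\mu^2|_V$ under $P_\theta$. By Corollary \ref{oned}b and
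Proposition \ref{proj}, for a.e. $\theta$ it is a countable sum of a.c.
measures, hence a.c. This measure depends measurably on
$(\omega^1,\omega^2,\theta)$ and absolute continuity is a Borel condition, so
by Fubini's theorem it is a.c. for almost every triple. By (\ref{supp}), its
support is
$\overline V+\theta\overline V=(1+\theta)[\tilde\lambda^-,\tilde\lambda^+]$.

b. By Corollary \ref{oned}a and (\ref{supp}), the eigenvalues $E_i$ of
$J^{\omega^i}_\phi$ are dense in $[-2,\lambda^-]\cup[\lambda^+,2]$. The numbers
$E_1+\theta E_2$ are eigenvalues of $J^{(2)}_\theta$, and they are dense in
both intervals of the statement.

c. Let $E_2$ be an eigenvalue of $J^{\omega^2}_\phi$. The spectral measure of
the indicator function of $V\times\{E_2\}$ is a positive multiple of
$\mu^1|_V$ translated by $\theta E_2$. It is s.c. by Corollary \ref{oned}b,c.
Hence $\theta E_2+[\tilde\lambda^-,\tilde\lambda^+]
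\subset\sigma_{\mathrm{sc}}(J^{(2)}_\theta)$. Letting $E_2\to\lambda^+$ gives
$\theta\lambda^+\in\sigma_{\mathrm{sc}}(J^{(2)}_\theta)$.
\end{proof}

\begin{remark}
Parts a and b are those of \cite[Theorem 2.6]{MW}, and our $\tilde\lambda^+$ is
the supremum of the values allowed by the appendix of that paper. Part c there
leaves undecided whether the intersection is empty. Corollary \ref{oned}c is
needed only to decide this.
\end{remark}

\begin{remark}
Like the statement in \cite{MW}, Theorem \ref{main} does not assert purity. The
proof in \cite{MW} says in passing that the spectrum in
$(1+\theta)[\lambda^-,\lambda^+]$ is continuous. For $\theta>0$ this is not so,
because the eigenvalues $E_1+\theta E_2$ accumulate at
$\lambda^++\theta\lambda^-=(1-\theta)\lambda^+$.
\end{remark}

\begin{remark}\label{phase}
The localization result quoted in \cite{MW} holds for almost every $\phi$.
Here $\phi$ is arbitrary, and the exceptional set of $\omega$ may depend on it.
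For $\phi=\pi/2$ the boundary condition is $u_0=0$, and the proof applies to
the half--line $m\geq1$ with $u_1=1$. The first bump may then be absent, which
affects only the constants.
\end{remark}

\begin{remark}
For $d>2$ copies, with weights $1,\theta_2,\dots,\theta_d$, the set of
$(\theta_i)\in[0,1]^{d-1}$ with $|x_1+\sum_{i\geq2}\theta_ix_i|\leq\delta$ has
measure at most $4d\delta/|x|$. Proposition \ref{proj} therefore holds for $d$
measures whose exponents add up to more than $1$. Parts a and b follow with
$\beta^{1-1/d}$ in place of $\sqrt\beta$ and $1+\sum_{i\geq2}\theta_i$ in place
of $1+\theta$.
\end{remark}

\section{Conclusions and Open Problems}\label{COP}

Both sides of the transition come from Proposition \ref{moment}: a small
positive moment of $Q_n$ gives the eigenvalues, and a small negative moment
gives the H\"older bound. The distribution of the $\omega_j$ is used only in
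(\ref{cond}), with no rate of convergence.

Parts b and c of Theorem \ref{main} hold for every $\theta$, but part a
requires an average over $\theta$. We do not know whether it holds for the
isotropic sum $\theta=1$. Nor have we determined the full extent of the a.c.
spectrum.

\appendix

\section{The Density for Finitely Many Bumps}\label{BS}

We prove (\ref{density}). Let $J_N$ be the operator with only the first $N$
bumps, and put $m=b_N+1$. Its polynomial solution $u$ agrees with that of $J$
up to the site $m$, so $z_m$ is unchanged. For $\operatorname{Im}\lambda>0$
write $\lambda=2\cos k$ with $0<\operatorname{Re}k<\pi$ and
$\operatorname{Im}k<0$, and let $f=(J_N-\lambda)^{-1}\delta_0$. Beyond $m$ this
is a square summable solution of the free equation, so $f_{m+1}=e^{-ik}f_m$.
For any sequence $h$, summation by parts gives
\[
\sum_{j=0}^m\bigl(h_j(J_Nf)_j-f_j(J_Nh)_j\bigr)=h_mf_{m+1}-h_{m+1}f_m .
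\]
With $h=u$ and (\ref{z}), this reads $1=-e^{ik}z_mf_m$. Since $z_m\neq0$ on
$(-2,2)$, the values $f_m$ and $f_{m+1}$ extend continuously to that interval,
where $|f_m|^2=1/Q_N$. By the recurrence, so do $f_{m-1},\dots,f_0$. For
$\lambda\in(-2,2)$ the choice $h=\bar f$ now gives
$\operatorname{Im}f_0=|f_m|^2\sin k=Q_N^{-1}\sin k$. As $f_0$ is the Stieltjes
transform of $\mu_N$, Stieltjes inversion yields (\ref{density}).\hfill$\Box$

\end{document}
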